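\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dodd}{d_{\mathrm{odd}}}
\newcommand{\dbal}{d_{\mathrm{bal}}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\rk}{rk}

\title{Sharp out-degree bounds for avoiding odd and unbalanced cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christoph, Janzer, Petrova and Steiner proved that every digraph of huge minimum out-degree has a subdigraph of minimum out-degree at least $k$ containing no orientation of $C_3$ or $C_5$. This was recently extended to all unbalanced cycles of length at most $g$, and the best known bound on the required out-degree is $g^{(1+o(1))g}k$. We show that the correct order of magnitude is $gk$ whenever $k\ge g^{1+\varepsilon}$. For odd cycles we also find the leading constant: the out-degree which guarantees a spanning subdigraph of minimum out-degree $k$ and odd-girth at least $2\ell+1$ is $(\ell+O(1))k$ whenever $k\ge \ell\log \ell$. In particular, out-degree $(5+o(1))k$ suffices for $C_3$ and $C_5$. We further show that, for spanning subdigraphs, the bound $O(gk)$ fails when $2\le k\le g^{o(1)}$, and we determine which fixed digraphs can be prescribed as a homomorphic image of the subdigraph.
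\end{abstract}

\section{Introduction}
In 1983, Thomassen~\cite{Th83} conjectured that graphs of sufficiently large minimum degree contain subgraphs whose minimum degree and girth are both large. Odd cycles pose no difficulty in this problem, because a maximum cut of a graph of minimum degree $2k-1$ is a spanning bipartite subgraph of minimum degree at least $k$. For digraphs this argument breaks down completely, as arbitrarily large minimum out-degree does not even force an even directed cycle~\cite{Th85}.

Following Christoph, Janzer, Petrova and Steiner~\cite{CJPS}, a digraph $F$ is \emph{avoidable} if, for every $k$, all digraphs of large enough minimum out-degree have an $F$-free subdigraph of minimum out-degree at least $k$. Directed cycles are avoidable by a theorem of Dellamonica, Koubek, Martin and R\"odl~\cite{DKMR}. The main result of~\cite{CJPS} is that every orientation of $C_3$ and $C_5$ is avoidable, with a bound which is a polynomial in $k$ of degree at least $8000$.

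The qualitative problem has since been solved. An oriented cycle is \emph{balanced} if it has equally many forward and backward arcs. Lei, Wang, Xu and Yang~\cite{LWXY1} proved that a digraph all of whose cycles are balanced is not avoidable. The converse was proved by the same authors~\cite{LWXY2} and by Christoph and Steiner~\cite{CS}. The best bound comes from the proof in~\cite{CS}: all unbalanced cycles of length at most $g$ can be avoided once the minimum out-degree is at least
\begin{equation}\label{eq:CS}
(3g+3)^{g+1}\cdot\max\{k,\,C(g+1)^3\}.
\end{equation}
This is linear in $k$, but superexponential in $g$. Already for $g=5$ it exceeds $3\cdot 10^7k$.

In this paper, we determine how much out-degree is really needed. As in~\cite{LWXY2}, we ask for spanning subdigraphs, which only makes the upper bounds stronger. Let $\dodd(\ell,k)$ be the least $d$ such that every digraph of minimum out-degree at least $d$ has a spanning subdigraph of minimum out-degree at least $k$ with no orientation of $C_3,C_5,\dots,C_{2\ell-1}$. Our first result can be viewed as the directed counterpart of the maximum cut argument.

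\begin{theorem}\label{thm:odd}
There is an absolute constant $C$ such that for all $\ell,k\ge 2$,
\[
(\ell-1)(k-1)<\dodd(\ell,k)\le(\ell+8)k+C\ell\log\ell .
\]
For fixed $\ell$, we moreover have $\dodd(\ell,k)\le(\ell+2)k+O_\ell(\sqrt{k\log k})$. Both upper bounds hold with a subdigraph whose underlying graph is homomorphic to $C_{2\ell+1}$.
\end{theorem}

Thus $\dodd(\ell,k)=(1+o(1))\ell k$ as $\ell$ and $k/\log\ell$ tend to infinity. The case $\ell=3$ gives the main theorem of~\cite{CJPS} with the bound $(5+o(1))k$.

Next, we turn to all unbalanced cycles. Let $\dbal(g,k)$ be the least $d$ such that every digraph of minimum out-degree at least $d$ has a spanning subdigraph of minimum out-degree at least $k$ in which all cycles of length at most $g$ are balanced.

\begin{theorem}\label{thm:bal}
There is an absolute constant $C$ such that for all integers $g\ge2$ and $k,r\ge1$,
\[
(g-1)k\le \dbal(g,k)\le C\bigl(rgk+r^2g^{2+1/r}\log(rg)\bigr).
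\]
The lower bound holds even if the subdigraph is not required to be spanning.
\end{theorem}

In particular, for every $\varepsilon>0$ we have $\dbal(g,k)=\Theta_\varepsilon(gk)$ whenever $k\ge g^{1+\varepsilon}$. Taking $r=\lceil\log_2g\rceil$ replaces \eqref{eq:CS} by $O(gk\log g+g^2\log^3g)$ for all $g$ and $k$. It is tempting to guess that $\dbal(g,k)=\Theta(gk)$ with no restriction on $k$. This turns out to be false.

\begin{theorem}\label{thm:superlinear}
There is an absolute constant $c>0$ such that $\dbal(g,k)\ge cgk\sqrt{\log g/\log k}$ for all $g,k\ge2$.
\end{theorem}

All our upper bounds come from homomorphisms to small digraphs, and our last result describes which digraphs can play this role. Call a strong component \emph{aperiodic} if the lengths of its directed cycles have greatest common divisor $1$.

\begin{theorem}\label{thm:targets}
Let $T$ be a digraph. If $T$ has an aperiodic strong component, then there is $C_T$ such that every digraph of minimum out-degree at least $C_Tk$ has a spanning subdigraph of minimum out-degree at least $k$ which is homomorphic to $T$. Otherwise, there are digraphs of arbitrarily large minimum out-degree in which no subdigraph of positive minimum out-degree is homomorphic to $T$.
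\end{theorem}

Our proofs build on the approach of Christoph and Steiner~\cite{CS}. They divide the vertices into levels according to the stationary distribution of the random walk, and color blocks of levels from the top down using the Lov\'asz Local Lemma. (Stationary weights were used earlier for majority colorings~\cite{KS}, and the Local Lemma for cyclic colorings goes back to Alon and Linial~\cite{AL}.) Each of their colorings fails on the levels separating the blocks, so they need $g+1$ colorings, and each costs a factor of $3g+3$. The new ingredient here is a way to obtain a \emph{single} coloring which is valid everywhere. Inside a block, we let the influence of the block below die out level by level, much like a reset word acts on a synchronizing automaton (see~\cite{Volkov}).

\section{Notation and preliminaries}
Digraphs are finite and non-empty, with no loops or parallel arcs. Two opposite arcs form a \emph{digon}, which counts as an unbalanced cycle of length $2$. We write $A(D)$ for the arc set of $D$, $N_D^+(v)$ for the out-neighborhood of $v$, and $\delta^+(D)$ for the minimum out-degree. We say that $D$ \emph{has out-degree $d$} if every vertex has exactly $d$ out-neighbors. A \emph{homomorphism} is a map between vertex sets which sends arcs to arcs. Intervals are sets of integers.

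Unless they are called directed, walks and cycles may use arcs in either direction. The \emph{net length} of a walk is the number of forward steps minus the number of backward steps. All cycles of length at most $g$ are balanced if and only if all closed walks of length at most $g$ have net length $0$.

We use the following standard forms of the Local Lemma and the Chernoff bound (see~\cite{AS}), as well as Kakutani's fixed point theorem.

\begin{lemma}\label{lem:LLL}
Consider finitely many events of probability at most $q$, each determined by some of a family of independent random variables. If each event shares variables with at most $\Delta$ events, itself included, and $eq\Delta\le1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}\label{lem:chernoff}
If $X$ is a sum of independent indicator variables with $\mathbb{E}[X]\ge\mu\ge0$, then $\Pr[X<\mu-\sqrt{2L\mu}]\le e^{-L}$ for every $L>0$.
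\end{lemma}

\begin{theorem}[Kakutani~\cite{Kakutani}]\label{thm:kakutani}
Let $\mathcal X\subseteq\mathbb{R}^n$ be non-empty, compact and convex, and let $\Phi$ assign a non-empty convex subset of $\mathcal X$ to every point of $\mathcal X$. If $\Phi$ has closed graph, then $x\in\Phi(x)$ for some $x\in\mathcal X$.
\end{theorem}

The next lemma is essentially~\cite[Lemma 3]{CS}. We include a proof, since we do not assume strong connectivity and need the Local Lemma in a slightly different form.

\begin{lemma}\label{lem:levels}
Let $D$ have out-degree $d\ge1$, let $R\ge1$ be an integer and put $L=(2R+4)\ln(2d)$. There is a function $h:V(D)\to\mathbb{Z}_{\ge0}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every arc $(u,v)$ satisfies $h(v)\ge h(u)-1$.
\item Let $W\subseteq V(D)$ be such that $h(W)$ lies in an interval of $2R$ integers, and make an independent random choice at each vertex of $W$. Suppose that each $v\in W$ has a bad event of probability at most $de^{-L}$, determined by the choices at $v$ and at its out-neighbors in $W$. Then with positive probability no bad event occurs.
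\end{enumerate}
\end{lemma}
\begin{proof}
Let $w_i(v)$ count the directed walks of length $i$ ending at $v$, and put $\pi(v)=\sum_{i\ge0}(2d)^{-i}w_i(v)\ge1$. The series converges as $w_i(v)\le|V(D)|d^i$, and
\[
\sum_{u:\,(u,v)\in A(D)}\pi(u)=2d(\pi(v)-1)<2d\,\pi(v).
\]
Hence $h(v)=\lfloor\log_{2d}\pi(v)\rfloor$ satisfies (a). Values of $\pi$ on $W$ differ by a factor less than $(2d)^{2R}$, so each vertex of $W$ has fewer than $(2d)^{2R+1}$ in-neighbors in $W$. Thus each choice affects at most $(2d)^{2R+1}$ events, while each event involves at most $2d$ choices. Lemma~\ref{lem:LLL} applies with $\Delta=(2d)^{2R+2}$, since $e\cdot de^{-L}\Delta=e/(4d)<1$.
\end{proof}

\section{Constructions}\label{sec:constructions}
Here we prove all the lower bounds. The one in Theorem~\ref{thm:bal} comes from complete digraphs.

\begin{lemma}\label{lem:complete}
If $\delta^+(H)\ge k$ and all cycles of length at most $g$ in $H$ are balanced, then $|V(H)|\ge(g-1)k$. In fact the inequality is strict, so the complete digraph on $(g-1)k$ vertices has no such subdigraph.
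\end{lemma}
\begin{proof}
Take a directed walk $v_0,\dots,v_{g-2}$. The sets $\{v_0\},N_H^+(v_0),\dots,N_H^+(v_{g-2})$ are pairwise disjoint, as a common vertex would give a closed walk of length at most $g$ and non-zero net length.
\end{proof}

The other lower bounds use two gadgets. The first is a version of a known construction (compare~\cite{DMMS}).

\begin{lemma}\label{lem:tree}
For every set $S$ of $d$ integers greater than $1$, there is a digraph $D_S$ of out-degree $d$ in which the length of every directed cycle belongs to $S$.
\end{lemma}
\begin{proof}
Take a complete $d$-ary tree of height $\max S-1$, directed away from the root. For each leaf and each $s\in S$, add an arc from the leaf to its ancestor at distance $s-1$. Consider a directed cycle and its vertex $a$ closest to the root. The cycle enters $a$ from a leaf $x$ below $a$. For any non-root vertex $y$, the only arc entering the subtree at $y$ from outside is the tree arc into $y$. So the cycle uses every arc of the tree path from $a$ to $x$, and therefore consists of this path and the arc $(x,a)$.
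\end{proof}

For the second gadget, let $D$ have out-degree $d$. We obtain $D^*$ by adding, for every set $Y$ of $d$ vertices of $D$, a new vertex with out-neighborhood $Y$. Then $D^*$ has out-degree $d$, and every spanning subdigraph $H\subseteq D^*$ with $\delta^+(H)\ge k$ has the following property:
\begin{equation}\label{eq:test}
\text{among any $d$ vertices of $D$, some $k$ have a common in-neighbor in $H$.}
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:odd}]
Put $d=(\ell-1)(k-1)$. We may assume that $d\ge k$. For odd $m$, call a digraph of out-degree $d$ \emph{$m$-forcing} if each of its spanning subdigraphs of minimum out-degree at least $k$ contains an odd cycle of length at most $m$. If $S$ consists of odd numbers, then $D_S$ is $(\max S)$-forcing. So it suffices to turn an $m$-forcing digraph with $m\ge2\ell+1$ into an $(m-2)$-forcing one.

Let $D$ consist of sufficiently many disjoint copies of the $m$-forcing digraph. Suppose that a spanning $H\subseteq D^*$ with $\delta^+(H)\ge k$ has no odd cycle, and hence no odd closed walk, of length at most $m-2$. Then the $a$th copy contains a cycle $(x_i^a)_{i\in\mathbb{Z}_m}$ of $H$. By Ramsey's theorem there are $d+1\ge3$ copies, which we number $1,\dots,d+1$, and a set $G\subseteq\mathbb{Z}_m^2$ such that, for $a<b$, the vertices $x_i^a$ and $x_j^b$ have a common neighbor in $H$ if and only if $(i,j)\in G$. By \eqref{eq:test}, we have $(i,i)\in G$ for all $i$.

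Let $(i,j)\in G$ with $i\ne j$. Of the two paths between $i$ and $j$ on the cycle $\mathbb{Z}_m$, one has even length $p$. Walk from $x_i^1$ to $x_j^2$ in two steps, then to $x_i^2$ in $m-p$ steps, and back to $x_i^1$ in two steps. This closed walk has odd length $m-p+4$, so $p\in\{2,4\}$. If $p=4$, we call the even path a \emph{shortcut}.

Any two shortcuts share an edge. Indeed, suppose that the shortcuts from $i$ to $i+4$ and from $i'$ to $i'+4$ do not. For suitable $a,b\in\{1,3\}$, there are walks of length $2$ from $x_i^a$ to $x_{i+4}^2$ and from $x_{i'}^2$ to $x_{i'+4}^b$. Join them along the cycle in copy $2$, continue along the cycle in copy $b$ to $x_i^b$, and return to $x_i^a$ in two steps if $a\neq b$. The result is a closed walk of length $m-4$ or $m-2$, a contradiction.

After a rotation, we may assume that the path from $0$ to $4$ is a shortcut, if there is any. Then every shortcut has an end in $\{0,1,2,3\}$. Let $I$ be the set of $i\in[4,m-1]$ with $i\equiv0,1\pmod4$, so $|I|=(m-3)/2\ge\ell-1$. No two elements of $I$ are the ends of a shortcut or of a path of length $2$, so no pair of distinct elements of $I$ lies in $G$. Now choose $\ell-1$ elements $i\in I$, and for each of them $k-1$ vertices of the form $x_i^a$, with all $d$ vertices in different copies. These vertices violate \eqref{eq:test}.
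\end{proof}

For Theorem~\ref{thm:superlinear}, the idea is that the first gadget forces many cycle lengths, while the second forces the subdigraph to look like a small digraph with subdivided arcs.

\begin{proof}[Proof of Theorem~\ref{thm:superlinear}]
Let $d=\dbal(g,k)$, so $d\ge(g-1)k$ by Lemma~\ref{lem:complete}. We may assume that $g\ge18$. Put $\rho=\lfloor g/18\rfloor$ and $\alpha=d/(\rho k)\ge1$. Let $D$ be the disjoint union of the digraphs $D_S$ over all $d$-element sets $S\subseteq[2,2d+1]$. Take a spanning $H\subseteq D^*$ with $\delta^+(H)\ge k$ and no unbalanced cycle of length at most $g$. The directed cycles of $H$ lie in $D$, and their set of lengths meets every such $S$. So they have at least $d+1\ge g$ different lengths, all at most $2d+1$.

Let $Z\subseteq V(D)$ be a maximal set of vertices with pairwise distances greater than $4\rho$ in the underlying graph of $H$. For each $z\in Z$, take a directed walk $z=v_0,\dots,v_{\rho-1}$ in $H$, and choose a set of $k-1$ out-neighbors of each $v_i$ in $H$. No two of these $|Z|\rho$ sets intersect or contain vertices with a common in-neighbor in $H$. For different $z$ this follows from the choice of $Z$. For the same $z$, we would otherwise get a closed walk of length at most $\rho+3$ and non-zero net length. Now \eqref{eq:test} gives $|Z|\rho(k-1)<d$, so $|Z|\le2\alpha$.

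For each $v\in V(D)$, fix a walk in $H$ of length at most $4\rho$ from some $z(v)\in Z$ to $v$. A directed path from $u$ to $v$ in $H[V(D)]$ of length at most $\rho$ then extends to a walk from $z(u)$ to $z(v)$ of length at most $9\rho$. Since $18\rho\le g$, the net length of this walk depends only on the pair $(z(u),z(v))$. So there are at most $q=\lceil4\alpha^2\rceil$ possible net lengths. Every directed cycle of $H$ splits into at most $4d/\rho\le qk$ such paths, and its length is the sum of the corresponding net lengths, because the added walks cancel. Counting multisets, we obtain
\[
g\le\binom{qk+q}{q}\le(e(k+1))^q\le k^{20\alpha^2}.
\]
Thus $d=\alpha\rho k\ge\rho k\sqrt{\log g/(20\log k)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:odd}}
We first set up a general method for finding subdigraphs homomorphic to a given digraph $T$, whose vertices we call \emph{colors}. A vertex can easily be colored once its out-neighbors are, so the difficulty lies in the circular dependence. To break it, we let each vertex commit to partial information about its color before the colors of its out-neighbors are known.

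Let $\Omega$ be the set of probability distributions on $V(T)$, and let $\delta_x$ be the point mass at $x$. For $\mu\in\mathbb{R}_{\ge0}^{V(T)}$, write $\mu(X)=\sum_{x\in X}\mu(x)$, and call a color $x$ \emph{available} for $\mu$ if $\mu(N_T^+(x))\ge1$. A \emph{promise} is a non-empty compact convex subset of $\Omega$, and the promises $\{\delta_x\}$ are called \emph{pure}. A \emph{weighting} of a finite family $\F$ of promises is a map $\lambda:\F\to\mathbb{R}_{\ge0}$, and its \emph{realizations} are the vectors $\sum_{P\in\F}\lambda(P)p_P$ with $p_P\in P$. A promise $Q$ \emph{answers} $\lambda$ if for every realization $\mu$ of $\lambda$, some $p\in Q$ is supported on colors available for $\mu$.

\begin{definition}[reset scheme]
A reset scheme for $T$ of cost $t$, length $R$ and width $n$ is a sequence $\F_0,\dots,\F_R$ of families of at most $n$ promises each, such that
\begin{enumerate}[label=(S\arabic*)]
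\item $\F_0=\{\Omega\}$, and $\F_R$ is the family of all pure promises;
\item for $i\ge1$, every member of $\F_i$ is contained in a member of $\F_{i-1}$;
\item for $i\ge1$, every weighting of $\F_{i-1}$ of total weight at least $t$ is answered by a member of $\F_i$.
\end{enumerate}
\end{definition}

The following lemma is the heart of the paper. It says that the out-degree drops by little more than a factor of $t$, however long the scheme is.

\begin{lemma}\label{lem:main}
Suppose that $T$ has a reset scheme of cost $t$, length $R$ and width $n$. Let $d,k$ be positive integers, put $L=(2R+4)\ln(2d)$, and assume that
\[
d\ge tk+\sqrt{2Ld}\,\bigl(\sqrt n+\sqrt t\bigr).
\]
Then every digraph $D$ with $\delta^+(D)\ge d$ has a spanning subdigraph of minimum out-degree at least $k$ which is homomorphic to $T$.
\end{lemma}
\begin{proof}
We may assume that $D$ has out-degree $d$. Put $K=k+\sqrt{2Ld/t}$. The assumption gives $n\le d$ and
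\begin{equation}\label{eq:K}
d-\sqrt{2Lnd}\ge tK,\qquad K-\sqrt{2LK}\ge k,
\end{equation}
where the second inequality uses $K\le d/t$. Take $h$ from Lemma~\ref{lem:levels}. For $j\in\mathbb{Z}$, let $B_j=\{v: jR\le h(v)<(j+1)R\}$, and give $v\in B_j$ the \emph{rank} $\rk(v)=h(v)-jR+1\in[1,R]$. We write $B_{>j}$ and $B_{<j}$ for the unions of the higher and of the lower blocks.

A \emph{$j$-state} assigns a promise $Q_v$ to every vertex, where $Q_v$ is pure on $B_{>j}$, $Q_v\in\F_{\rk(v)}$ on $B_j$, and $Q_v=\Omega$ on $B_{<j}$. A vertex with promise $\{\delta_x\}$ is said to have color $x$. An arc of $D$ is \emph{good} if both its ends have colors and these form an arc of $T$. We require of a $j$-state that
\begin{enumerate}[label=(\roman*)]
\item every $v\in B_{>j}$ is the tail of at least $k$ good arcs;
\item for every $v\in B_j$ and every choice of $p_w\in Q_w$ for $w\in N_D^+(v)$, some $p\in Q_v$ is supported on colors available for $K^{-1}\sum_{w\in N_D^+(v)}p_w$.
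\end{enumerate}
A $j$-state trivially exists for large $j$, and the good arcs of a $(-1)$-state form the desired subdigraph. It remains to turn a $j$-state into a $(j-1)$-state.

We choose the new promises on $W_j=B_j\cup B_{j-1}$ independently at random, and keep all the others. Each $v\in B_j$ draws a color from some distribution $p_v\in Q_v$. In particular, a vertex which already has a color keeps it. Each $u\in B_{j-1}$ draws a promise from some distribution $q_u$ on $\F_{\rk(u)}$. Before specifying $(p,q)$, we describe what each vertex expects to see.

Let $v\in B_j$. By Lemma~\ref{lem:levels}(a), each out-neighbor $w$ of $v$ lies in $B_j\cup B_{>j}$ or is a vertex of rank $R$ in $B_{j-1}$. So $w$ will have a color, and the distribution of this color belongs to $Q_w$. Let $\mu_v$ be $K^{-1}$ times the sum of these distributions over $w\in N_D^+(v)$.

Let $u\in B_{j-1}$ have rank $i$. By Lemma~\ref{lem:levels}(a), (S1) and (S2), the new promise of each out-neighbor of $u$ is contained in a member of $\F_{i-1}$. For every possible promise, fix one such member in advance and call it the \emph{label} of the promise. For $P\in\F_{i-1}$, let $X_u(P)$ count the out-neighbors of $u$ whose new promise has label $P$. This is a sum of independent indicators. Denote its mean by $\bar X_u(P)$, and set
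\[
\lambda_u(P)=K^{-1}\max\Bigl\{0,\ \bar X_u(P)-\sqrt{2L\bar X_u(P)}\Bigr\}.
\]
The means sum to $d$, so by the Cauchy--Schwarz inequality and \eqref{eq:K}, $\lambda_u$ has total weight at least $t$.

\begin{claim}\label{clm:fixed}
One can choose $(p,q)$ so that every $p_v$ is supported on colors available for $\mu_v$, and every $q_u$ is supported on promises which answer $\lambda_u$.
\end{claim}
\begin{proof}
The possible choices of $(p,q)$ form a compact convex set, on which all $\mu_v$ and $\lambda_u$ are continuous functions. Let $\Phi(p,q)$ be the set of choices $(p',q')$ which satisfy the two support conditions with respect to the $\mu_v$ and $\lambda_u$ computed from $(p,q)$. This set is convex, and it is non-empty by (ii) and (S3).

Availability of a fixed color is a closed condition on $\mu$. Being answered by a fixed promise $Q$ is a closed condition on $\lambda$. Indeed, suppose that $Q$ answers $\lambda_1,\lambda_2,\dots$ and that $\lambda_s\to\lambda$. Any realization $\mu$ of $\lambda$ is a limit of realizations $\mu_s$ of $\lambda_s$. Along a subsequence, the set of colors available for $\mu_s$ is constant. This set supports a member of $Q$, and all its colors are available for $\mu$. Hence $\Phi$ has closed graph, and Theorem~\ref{thm:kakutani} proves the claim.
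\end{proof}

Fix $(p,q)$ as in Claim~\ref{clm:fixed}. The bad event of $v\in B_j$ is that $v$ is the tail of fewer than $k$ good arcs. Given the color of $v$, the number of these arcs is a sum of independent indicators with mean at least $K$. By Lemma~\ref{lem:chernoff} and \eqref{eq:K}, the event has probability at most $e^{-L}$. The bad event of $u\in B_{j-1}$ is that $X_u(P)<K\lambda_u(P)$ for some $P$. It has probability at most $ne^{-L}\le de^{-L}$. By Lemma~\ref{lem:levels}(b), there is an outcome with no bad event.

This outcome satisfies (i) for $j-1$. To verify (ii), let $u\in B_{j-1}$, and choose any $p_w$ from the new promise of each $w\in N_D^+(u)$. Grouping the out-neighbors by label and using convexity, we find $\bar p_P\in P$ such that, in every coordinate,
\[
K^{-1}\sum_{w\in N_D^+(u)}p_w=\sum_PK^{-1}X_u(P)\,\bar p_P\ge\sum_P\lambda_u(P)\,\bar p_P .
\]
The right-hand side is a realization of $\lambda_u$, and the new promise of $u$ answers $\lambda_u$. This gives (ii).
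\end{proof}

When $T$ contains a digon, a variant of the argument gives a smaller error term. For a non-empty $X\subseteq V(T)$, the \emph{face} $\Omega(X)$ is the set of all distributions supported on $X$.

\begin{lemma}\label{lem:variant}
Suppose that $T$ contains a digon and has a reset scheme of cost $t$ and length $R$ in which all promises are faces. Let $c,d,k$ be positive integers, put $L=(2R+4)\ln(2d)$, and assume that $d\ge tk+2c$ and $c/2-\sqrt{Lc}\ge k$. Then the conclusion of Lemma~\ref{lem:main} holds.
\end{lemma}
\begin{proof}
We keep the notation of the previous proof. A \emph{core} is a non-empty subset of some $W_j$ which induces a subdigraph of minimum out-degree at least $c$. Let $Z$ be the union of a maximal family of disjoint cores. Color each of these cores uniformly at random with the two colors of the digon. By Lemmas~\ref{lem:chernoff} and~\ref{lem:levels}(b), we can make every vertex of $Z$ the tail of at least $c/2-\sqrt{Lc}\ge k$ good arcs inside its core. These colors will never change.

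As $W_j\setminus Z$ contains no core, it has an ordering in which every vertex has fewer than $c$ out-neighbors later than itself. For every $j$, delete the arcs to these later out-neighbors. A vertex lies in two of the sets $W_j$, so each vertex outside $Z$ keeps at least $tk$ out-neighbors.

We now construct $j$-states in the remaining digraph, with $K=k$. The vertices of $Z$ have their pure promises throughout and are exempt from (ii). To pass from $j$ to $j-1$, go through $W_j\setminus Z$ in its order. When a vertex is reached, all its out-neighbors in $W_j\setminus Z$ have received their new promises. If the vertex is $v\in B_j$, then all its out-neighbors have colors consistent with their old promises. Take $p\in Q_v$ from (ii), and give $v$ any color $x$ in the support of $p$. Then $v$ is the tail of at least $k$ good arcs, and $\delta_x\in Q_v$ because $Q_v$ is a face. If the vertex is $u\in B_{j-1}$, then the weighting $X_u/k$ has total weight at least $t$. Give $u$ a member of $\F_{\rk(u)}$ which answers it. As before, (ii) follows by convexity.
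\end{proof}

It remains to find a cheap scheme for the odd cycle. We regard $C_{2\ell+1}$ as a digraph by replacing each edge with a digon. The scheme first determines the distance of a color from a fixed vertex of the cycle, and then the side on which it lies.

\begin{lemma}\label{lem:oddscheme}
For $\ell\ge2$, the cycle $C_{2\ell+1}$ has a reset scheme of cost $\ell+2$, length $2\ell$ and width $2\ell+1$, in which all promises are faces.
\end{lemma}
\begin{proof}
Label the colors $-\ell,\dots,\ell$ in cyclic order, and let $O_J=\{x:|x|\ge J\}$. For $0\le J\le\ell$, we define a map $f_J$ which sends every color to one of its neighbors.

Put $f_J(0)=1$. If $1\le|x|\le J$, move $x$ one step towards $0$ when $J-|x|\equiv0,1\pmod4$, and one step away from $0$ otherwise. For such $x$, we have $f_J(-x)=-f_J(x)$ and $|f_J(x)|\le J-1$. For $J=0,1,2,3$, the image of $[-J,J]$ is $\{1\}$, $\{0,1\}$, $\{0,\pm1\}$, $\{\pm1,\pm2\}$, respectively. Passing from $J-4$ to $J$ adds only $\pm(J-1)$ and $\pm(J-2)$ to this image. So the image of $[-J,J]$ always has at most $J+1$ elements.

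The remaining set $O_{J+1}$ is empty or induces a path $y_1,\dots,y_{2s}$, where $s=\ell-J$. If $s=1$, let $f_J$ swap $y_1$ and $y_2$. If $s\ge2$, every vertex of the path has a neighbor in
\[
\{y_i: i<2s,\ i\equiv2,3\ (\mathrm{mod}\ 4)\}\cup\{y_{2s-2},y_{2s-1}\},
\]
and we let $f_J$ choose such a neighbor. This set lies in $O_{J+2}$ and has at most $s+1$ elements. Altogether, $f_J$ takes at most $(J+1)+(\ell-J+1)=\ell+2$ values.

Let $\mathcal A_J$ be the partition of the colors into $O_J$ and the sets $\{\pm j\}$ with $0\le j<J$. Let $\mathcal B_J$ be the partition into the pairs $\{\pm j\}$ with $1\le j\le J$ and singletons. In the sequence
\[
\mathcal A_0,\ \mathcal A_1,\ \dots,\ \mathcal A_\ell=\mathcal B_\ell,\ \mathcal B_{\ell-1},\ \dots,\ \mathcal B_0,
\]
each partition refines the previous one, the first is trivial, and the last consists of singletons. Let $\F_0,\dots,\F_{2\ell}$ be the corresponding families of faces, so that (S1) and (S2) hold.

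For any two consecutive partitions, one of our maps $f$ sends each class of the first into a class of the second. Indeed, we can use $f_0$ from $\mathcal A_0$ to $\mathcal A_1$, $f_{J-1}$ from $\mathcal A_J$ to $\mathcal A_{J+1}$ for $1\le J<\ell$, and $f_J$ from $\mathcal B_J$ to $\mathcal B_{J-1}$ for $1\le J\le\ell$. Consider a weighting of the first partition of total weight at least $\ell+2$, and let $Y$ be the image of $f$. As $|Y|\le\ell+2$, there is a class $X$ of the second partition, meeting $Y$, such that the classes mapped into $X$ have total weight at least $|X\cap Y|$. For every realization $\mu$, some $y\in X\cap Y$ then has $\mu(f^{-1}(y))\ge1$, and this color $y$ is available. So $\Omega(X)$ answers the weighting, which proves (S3).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:odd}]
A graph homomorphic to $C_{2\ell+1}$ has no odd cycle shorter than $2\ell+1$. For fixed $\ell$, Lemmas~\ref{lem:main} and~\ref{lem:oddscheme} thus give the bound $(\ell+2)k+O_\ell(\sqrt{k\log k})$.

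For the other bound, apply Lemma~\ref{lem:variant} with $c=3k+\lceil C_1\ell\log\ell\rceil$ and $d=(\ell+2)k+2c$, where $C_1$ is a large constant. Since $\sqrt{Lc}\le c/10+5L/2$, it is enough to check that $c\ge5k/2+7L$. We have $L=O(\ell\log(C_1\ell k))$, and $a\ln k\le k+a\ln a$ for all $a\ge1$. Hence $7L\le k/2+O(\ell\log(C_1\ell))$, which suffices when $C_1$ is large enough.
\end{proof}

\section{Unbalanced cycles}
We now prove Theorems~\ref{thm:bal} and~\ref{thm:targets}. Fix integers $m\ge3$ and $r\ge1$, and put $b=\lceil m^{1/r}\rceil$. Let $E$ consist of $0$ and those powers $1,b,b^2,\dots$ which are less than $m$, so $|E|\le r+1$. Let $T=T_{m,r}$ be the union of directed cycles of lengths $m+\eta$ for $\eta\in E$, which share a vertex $x_0$ and are otherwise disjoint. Let $\psi(x)\in[0,2m)$ be the directed distance from $x$ to $x_0$. At most $2(r+1)$ colors have $\psi(x)$ in any given residue class modulo $m$, so $|V(T)|\le2(r+1)m$.

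In the scheme for odd cycles, the promises confined a color to smaller and smaller sets. Here they work in the opposite way: they force the distribution to spread out, until it is uniform and hence known. We start by describing the sets over which it spreads.

Let $s_0=1$ and $s_{a+1}=s_a+\eta_a$, where $\eta_a$ is the largest element of $E$ not exceeding $s_a$. Then $s_a<s_{a+1}\le2s_a$. The sequence takes $b-1$ steps from each power of $b$ in $E$ to the next power, so $s_{rb}\ge m$. For integers $z\ge0$, define
\[
\Sigma=\bigcup_{a\ge0}[am,\,am+s_a),\qquad S_z=\{x: z-\psi(x)\in\Sigma\},\qquad \sigma(z)=\min\{m,s_{\lfloor z/m\rfloor}\},
\]
and put $M=(rb+2)m$. Note that $\sigma$ is non-decreasing and $\sigma(z+m)\le2\sigma(z)$.

\begin{lemma}\label{lem:sets}
The following hold for all $z\ge0$.
\begin{enumerate}[label=(\alph*)]
\item We have $S_0=\{x_0\}$ and $\varnothing\ne S_z\subseteq S_{z+m}$. If $z\ge M$, then $S_z=V(T)$.
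\item Every color in $S_{z+1}$ has an out-neighbor in $S_z$.
\item Let $y\in[0,m)$ be the residue of $z-\psi(x)$ modulo $m$. If $x\in S_z$, then $y<\sigma(z)$. Conversely, if $\sigma(z)>2$ and $y<\sigma(z)/4$, then $x\in S_z$.
\item If $x\in S_z$, then $z$ lies in an interval of at least $\sigma(z)/4$ integers $z'$ with $x\in S_{z'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds since $0\in\Sigma$, $\Sigma+m\subseteq\Sigma$, and $\Sigma$ contains all integers from $rbm$ on. Part (b) is clear for colors other than $x_0$, as $\psi$ drops by one along their out-arc. If $x_0\in S_{z+1}$, then $z+1=(a+1)m+y$ with $a\ge0$ and $0\le y<s_a+\eta_a$. As $\eta_a\le s_a$, we have $z+1-(m+\eta)\in\Sigma$ for $\eta=0$ or $\eta=\eta_a$. The successor of $x_0$ on the cycle of length $m+\eta$ then lies in $S_z$.

For (c) and (d), let $a=\lfloor z/m\rfloor$ and write $z-\psi(x)=a'm+y$, so that $a-2\le a'\le a$. Then $x\in S_z$ if and only if $a'\ge0$ and $y<s_{a'}$. Whenever $a'\ge0$, we have $s_a/4\le s_{a'}\le s_a$. Moreover, $\sigma(z)>2$ implies $a\ge2$ and hence $a'\ge0$. This proves (c), and for (d) we take the interval $\psi(x)+[a'm,\,a'm+s_{a'})$.
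\end{proof}

Let $u_z$ be the uniform distribution on $S_z$, and for $0\le i\le M$ let $Q_i$ be the convex hull of the finite set $\{u_z:z\ge i\}$. Put $\theta=1/(320(r+1)m)$. The key point is that mixing cannot undo the spreading.

\begin{lemma}\label{lem:spread}
For $0\le i\le M$ and $\mu\in Q_i$, there is $z\ge i$ such that $\mu(x)\ge\theta$ for all $x\in S_z$.
\end{lemma}
\begin{proof}
Call $x$ \emph{light} if $\mu(x)<\theta$, and suppose that each $S_z$ with $z\in[i,i+m)$ contains a light color $x_z'$. Write $\sigma=\sigma(i)$. By Lemma~\ref{lem:sets}(d), there is an interval $I_z\ni z$ of at least $\lceil\sigma/4\rceil$ integers $z'$ with $x_z'\in S_{z'}$. Split $[i,i+m)$ into at most $5m/\sigma$ intervals of at most $\lceil\sigma/4\rceil$ integers each. If $U$ is one of them, then every $I_z$ with $z\in U$ contains an end of $U$, so two of the $I_z$ suffice to cover $U$. We obtain a set $X$ of at most $10m/\sigma$ light colors which meets $S_z$ for all $z\in[i,i+m)$. By Lemma~\ref{lem:sets}(a), it meets $S_z$ for all $z\ge i$.

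For $z\in[i,i+m)$ we have $\sigma(z)\le2\sigma$. So by Lemma~\ref{lem:sets}(c), among any $2\sigma$ consecutive integers, one is congruent modulo $m$ to $\psi(x)$ for some $x\in X$. Now let $z\ge i$ be arbitrary. If $\sigma(z)\ge8\sigma$, then $S_z$ contains all colors whose value of $\psi$ lies in a certain run of $\lceil\sigma(z)/4\rceil$ consecutive residues. Hence, in every case,
\[
|X\cap S_z|\ge\max\Bigl\{1,\Bigl\lfloor\frac{\sigma(z)}{8\sigma}\Bigr\rfloor\Bigr\}\ge\frac{\sigma(z)}{16\sigma}.
\]
Lemma~\ref{lem:sets}(c) also gives $|S_z|\le2(r+1)\sigma(z)$. Thus $u_z(X)\ge1/(32(r+1)\sigma)$ for all $z\ge i$, and the same bound holds for $\mu(X)$. But $\mu(X)<\theta|X|\le1/(32(r+1)\sigma)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:balscheme}
The digraph $T_{m,r}$ has a reset scheme of cost $324(r+1)m$, length $(rb+4)m+1$ and width $2(r+1)m+1$.
\end{lemma}
\begin{proof}
For $1\le j\le2m$, let $V_j$ be the set of colors whose directed distance from $x_0$ lies in $[1,j]$, and let $Q_{-j}$ be the convex hull of $Q_0\cup\Omega(V_j)$. As $\delta_{x_0}=u_0\in Q_0$, we have
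\[
\Omega=Q_{-2m}\supseteq\dots\supseteq Q_0\supseteq\dots\supseteq Q_M=\{u_M\}.
\]
Put $R=M+2m+1$ and $\F_0=\{\Omega\}$. For $0<i<R$, let $\F_i$ consist of $Q_{i-2m}$ and all pure promises, and let $\F_R$ consist of the pure promises. Then (S1) and (S2) hold.

Write $\nu=|V(T)|$. To check (S3), consider a weighting of $\F_{i-1}$ of total weight at least $324(r+1)m\ge2\nu+1/\theta$, and put $s=i-1-2m$. If some pure promise $\{\delta_x\}$ has weight at least $1$, then the pure promise of an in-neighbor of $x$ answers the weighting. So we may assume that $Q_s$ has weight at least $\nu+1/\theta$. Let $\mu$ be any realization.

If $s=M$, then $\mu(x)\ge1$ for all $x$, and any pure promise is an answer. If $s<M$, we show that $Q_{s+1}$ is an answer. For $s\ge0$, Lemma~\ref{lem:spread} gives $z\ge s$ with $\mu(x)\ge1$ on $S_z$. By Lemma~\ref{lem:sets}(b), $u_{z+1}\in Q_{s+1}$ is supported on available colors. For $s=-j<0$, we have $\mu\ge\alpha\mu_0+\beta\mu_1$ with $\mu_0\in Q_0$, $\mu_1\in\Omega(V_j)$ and $\alpha+\beta\ge\nu+1/\theta$. If $\alpha\ge1/\theta$, the same argument gives a suitable member of $Q_1\subseteq Q_{s+1}$. Otherwise $\beta\ge\nu$, so $\mu(x)\ge1$ for some $x\in V_j$. The in-neighbor $x'$ of $x$ is then available. Its distance from $x_0$ is at most $j-1$, so $\delta_{x'}\in Q_{s+1}$.
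\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
The lower bound is Lemma~\ref{lem:complete}. For the upper bound, let $m=g+1$. The digraph $T_{m,r}$ has no cycle of length at most $g$, so all its closed walks of length at most $g$ have net length $0$. The same is then true of every digraph homomorphic to it. The scheme of Lemma~\ref{lem:balscheme} has $t,n=O(rg)$ and $R=O(rg^{1+1/r})$. The condition of Lemma~\ref{lem:main} holds once $d\ge2tk$ and $d\ge8L(\sqrt n+\sqrt t)^2$, and the last expression is $O(r^2g^{2+1/r}\log(2d))$. Both requirements are met when $d\ge C(rgk+r^2g^{2+1/r}\log(rg))$ for a large absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:targets}]
A vertex in an aperiodic strong component lies on closed directed walks of all sufficiently large lengths. So for some $m\ge3$ there is a homomorphism to $T$ from $T_{m,1}$, which consists of two cycles of lengths $m$ and $m+1$. The first statement now follows from Lemmas~\ref{lem:main} and~\ref{lem:balscheme}.

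Suppose that $T$ has no aperiodic strong component. Then there is $q\ge2$ such that no closed directed walk in $T$ has length $1$ modulo $q$: take a common multiple of the periods of the non-trivial strong components. Let $S=\{q+1,2q+1,\dots,dq+1\}$. Every subdigraph of $D_S$ of positive minimum out-degree contains a directed cycle with length in $S$, and so is not homomorphic to $T$.
\end{proof}

\section{Open questions}
Our bounds do not match when $k$ is small compared to the length of the cycles. The bound $\dbal(g,k)=O(gk)$ holds for $k\ge g^{1+\varepsilon}$ and fails for $2\le k\le g^{o(1)}$, and we have not settled the range in between.

\begin{question}
Is $\dbal(g,k)=O_\varepsilon(gk)$ whenever $k\ge g^\varepsilon$? Is $\dbal(g,2)=g^{1+o(1)}$?
\end{question}

For odd cycles, the order of magnitude is known except when $k=o(\log\ell)$. For fixed $\ell$ and large $k$, the ratio $\dodd(\ell,k)/k$ lies between $\ell-1-o(1)$ and $\ell+2+o(1)$.

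\begin{question}
Is $\dodd(\ell,k)=O(\ell k)$ for all $\ell$ and $k$? Does $\dodd(\ell,k)/k$ converge for fixed $\ell$, and to what?
\end{question}

Finally, unlike the lower bound in Theorem~\ref{thm:bal}, the lower bounds in Theorems~\ref{thm:odd} and~\ref{thm:superlinear} use that the subdigraph is spanning. Without this requirement, we cannot rule out an even closer analogy with the maximum cut argument.

\begin{question}
Are there an absolute constant $C$ and a function $f$ such that every digraph of minimum out-degree at least $Ck+f(\ell)$ has a (not necessarily spanning) subdigraph of minimum out-degree at least $k$ with no odd cycle of length less than $2\ell+1$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AL} N.~Alon and N.~Linial. Cycles of length 0 modulo $k$ in directed graphs. \emph{J. Combin. Theory Ser. B}, 47:114--119, 1989.
\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.
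\bibitem{CJPS} M.~Christoph, B.~Janzer, K.~Petrova and R.~Steiner. Extending Thomassen's conjecture to directed graphs. arXiv:2510.11311, 2025.
\bibitem{CS} M.~Christoph and R.~Steiner. Avoidable digraphs. arXiv:2612.26021, 2026.
\bibitem{DKMR} D.~Dellamonica, Jr., V.~Koubek, D.~M. Martin and V.~R\"odl. On a conjecture of Thomassen concerning subgraphs of large girth. \emph{J. Graph Theory}, 67:316--331, 2011.
\bibitem{DMMS} M.~DeVos, J.~McDonald, B.~Mohar and D.~Scheide. Immersing complete digraphs. \emph{European J. Combin.}, 33:1294--1302, 2012.
\bibitem{Kakutani} S.~Kakutani. A generalization of Brouwer's fixed point theorem. \emph{Duke Math. J.}, 8:457--459, 1941.
\bibitem{KS} F.~Knox and R.~\v{S}\'amal. Linear bound for majority colourings of digraphs. arXiv:1701.05715, 2017.
\bibitem{LWXY1} H.~Lei, X.~Wang, Z.~Xu and Z.~Yang. Avoidability of digraphs with height functions and orientations of $C_4$. arXiv:2609.14368, 2026.
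\bibitem{LWXY2} H.~Lei, X.~Wang, Z.~Xu and Z.~Yang. A characterization of avoidable digraphs. arXiv:2612.24301, 2026.
\bibitem{Th83} C.~Thomassen. Girth in graphs. \emph{J. Combin. Theory Ser. B}, 35:129--141, 1983.
\bibitem{Th85} C.~Thomassen. Even cycles in directed graphs. \emph{European J. Combin.}, 6:85--89, 1985.
\bibitem{Volkov} M.~V. Volkov. Synchronizing automata and the \v{C}ern\'y conjecture. In \emph{Language and Automata Theory and Applications}, LNCS 5196, pages 11--27. Springer, 2008.
\end{thebibliography}
\end{document}
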